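\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\Gamma}
\newcommand{\pfl}{\mathsf{pfl}}
\newcommand{\clq}{\mathsf{clq}}
\newcommand{\chr}{\mathsf{chr}}

\begin{document}

\title[Elementary proofs of poly-freeness]
{Elementary proofs of the poly-freeness theorems for right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three theorems of Hermiller and \v{S}uni\'c on
poly-free right-angled Artin groups: the bounds on the poly-free length by the
clique and chromatic numbers, the description of the groups of poly-free length
2, and the description of those of length 2 with finitely generated factors. The
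first two proofs cover infinite graphs, and all of the free kernels that we
construct come with explicit bases. The only results quoted are three classical
facts about free groups. No normal forms, actions on trees, Morse theory or Euler
characteristics are needed.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{poly-free tower} of length $N$ for a group $G$ is a series
\[ 1=G_0\trianglelefteq G_1\trianglelefteq\cdots\trianglelefteq G_N=G \]
whose factors $G_i/G_{i-1}$ are free. When such a tower exists, $G$ is called
\emph{poly-free}, and the length of a shortest one is denoted $\pfl(G)$. Allowing
only factors of finite rank gives the notion of a \emph{poly-fg-free} group and
of its length.

Interest in these properties for Artin groups comes in part from a question of
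Bestvina \cite{Be}, who asked whether Artin groups are virtually poly-free. The
\emph{right-angled Artin group} $A\g$ of a simplicial graph $\g$ is generated by
the vertices of $\g$, subject to the relations that adjacent vertices commute.
Howie \cite{Ho} showed that $A\g$ is poly-free when $\g$ is finite, with length
at most the number of vertices. Hermiller and \v{S}uni\'c \cite{HS} then proved
the three theorems below, in which $\clq(\g)$ and $\chr(\g)$ are the clique
number and the chromatic number. The purpose of this paper is to give simpler
proofs of all three.

\begin{thmA}
If $\g$ is a finite or infinite graph with $\chr(\g)<\infty$, then $A\g$ has a
poly-free tower of length $\chr(\g)$, and
\[ \clq(\g)\le\pfl(A\g)\le\chr(\g). \]
\end{thmA}

Following \cite{HS}, say that $\g$ has the \emph{doubly breakable cycle property}
if it has an edge, and some independent set of vertices contains at least two
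vertices of every cycle.

\begin{thmB}
For a finite or infinite graph $\g$, the equality $\pfl(A\g)=2$ is equivalent to
the doubly breakable cycle property.
\end{thmB}

\begin{thmC}
The graphs $\g$ for which $A\g$ is poly-fg-free of length 2 are exactly the
finite trees and the finite complete bipartite graphs that have at least one edge.
\end{thmC}

The requirement of an edge is implicit in \cite{HS}; a single vertex gives the
group $\Z$, of length 1.

In \cite{HS}, Theorem~A and the sufficiency in Theorem~B are proved by two
separate constructions. Each defines automorphisms of a free group case by case
on normal forms, and then identifies the resulting semidirect product by Tietze
transformations. Holt and Rees \cite{HR} extended the first construction to graph
products. The shortest earlier approach known to us is that of Wu \cite{Wu}, who
used Bass--Serre theory to reprove the poly-freeness of even Artin groups of FC
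type \cite{BMP}. His criterion for a kernel to be free
\cite[Lemma~2.6 and Remark~2.7]{Wu} can be made to give both existence
statements, and he treats trees by folding leaves onto their neighbors, as we do.
Here both statements come from the presentation of a semidirect product in which
a group permutes a free basis (Lemma~\ref{lem:split}). This presentation is
standard, and the elimination of generators from partially commutative groups
goes back to Duchamp and Krob \cite{DK1,DK2}. It is verified by writing down two
inverse maps. One application gives Theorem~A, and a second application, in the
opposite direction, replaces the structure theorem for groups acting on trees.

The larger savings are in the converse statements. The proof of necessity in
Theorem~B in \cite{HS} rests on the theorems of Meier and VanWyk \cite{MV} and
Bestvina and Brady \cite{BB} on finiteness properties. One could instead use the
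surface subgroups found by Servatius, Droms and Servatius \cite{SDS}. We need
only the identity $x_1\cdots x_n=x_n\cdots x_1$, which is a consequence of the
cycle relations of Dicks and Leary \cite{DL} and is checked here in one line. The
proof of Theorem~C in \cite{HS} combines Reidemeister--Schreier rewriting,
asphericity, two computations of an Euler characteristic, and a further theorem
from \cite{MV}. We use a homomorphism to a wreath product, of the kind introduced
by Magnus (Lemma~\ref{lem:index}). A related finite index statement was obtained
from actions on trees by Casals-Ruiz and Lopez de Gamiz Zearra
\cite[Section~2]{CL}. The homomorphisms whose kernels we study, and the division
of vertices into dead and living ones, are those of \cite{HS}.

\subsection*{Organization}
Section~\ref{sec:background} fixes notation and lists the facts about free groups
that we quote. The necessity in Theorem~B is proved in
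Section~\ref{sec:necessity} and is applied in Section~\ref{sec:fg} to obtain
Theorem~C. Theorem~A is proved in Section~\ref{sec:pf}.
Section~\ref{sec:sufficiency} finishes the proof of Theorem~B and closes with an
example.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Groups}
We write $F(X)$ for the free group on a set $X$. The following facts can be found
in \cite[Chapter~I]{LS}.
\begin{itemize}
\item[(F1)] Subgroups of free groups are free. Consequently, in a free group,
abelian subgroups and centralizers of nontrivial elements are cyclic.
\item[(F2)] Any $n$ elements that generate a free group of rank $n$ form a basis.
\item[(F3)] A nontrivial finitely generated normal subgroup of a free group has
finite index.
\end{itemize}

\begin{lem}\label{lem:indep}
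Let $x_1,\dots,x_n$ be elements of a free group $F$. If their images under some
homomorphism from $F$ to a free abelian group are linearly independent, then they
freely generate $\langle x_1,\dots,x_n\rangle$.
\end{lem}

\begin{proof}
This subgroup is free, has $n$ generators, and maps onto $\Z^n$. So its rank is
$n$, and (F2) applies.
\end{proof}

\subsection{Graphs}
Graphs are simplicial and may be infinite. The vertex set of $\g$ is $V$, the set
of neighbors of $v$ is $N_v$, and the subgraph induced by $S\subseteq V$ is
$\g_S$. A set of vertices is \emph{independent} if it contains no two neighbors.
A \emph{cycle} has at least three vertices and repeats none.

Suppose that every cycle contains at least two vertices of a set $D$, and put
$L=V-D$. Then
\begin{equation}\label{eq:forest}
\begin{gathered}
\text{$\g_L$ is a forest, and each $d\in D$ has}\\
\text{at most one neighbor in each component of $\g_L$.}
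\end{gathered}
\end{equation}
Indeed, a cycle in $\g_L$ would miss $D$, and two neighbors of $d$ in one
component would give a cycle meeting $D$ only in $d$.

\subsection{Right-angled Artin groups}
For $S\subseteq V$, killing the vertices outside $S$ gives a left inverse to the
natural map $A\g_S\to A\g$, so we identify $A\g_S$ with $\langle S\rangle$. Let
$\sigma_v:A\g\to\Z$ be the exponent sum of the vertex $v$. These maps identify
the abelianization of $A\g$ with the free abelian group on $V$. It follows that a
clique with $n$ vertices generates $\Z^n$, that $A\g$ is free exactly when $\g$
has no edge, and that $A\g$ is finitely generated exactly when $\g$ is finite.

Given a homomorphism $\phi:A\g\to Q$, a vertex is \emph{dead} if it lies in
$\ker\phi$, and \emph{living} otherwise.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Length 2 forces the doubly breakable cycle property}\label{sec:necessity}
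%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $\phi$ is a homomorphism from $A\g$ to a free group.

\begin{lem}\label{lem:powers}
If $v_1,\dots,v_n$ is a path of living vertices, then there are nontrivial powers
$u_i$ of $v_i$ with $\phi(u_1)=\cdots=\phi(u_n)$.
\end{lem}

\begin{proof}
Suppose that $z\ne1$ is a common power of $\phi(v_1),\dots,\phi(v_i)$. Then $z$
commutes with $\phi(v_{i+1})\neq1$, so by (F1) some nontrivial power of $z$ is
also a power of $\phi(v_{i+1})$. The claim follows by induction.
\end{proof}

\begin{propn}\label{propn:necessity}
If $K=\ker\phi$ is free, then the dead vertices form an independent set, and
every cycle contains at least two of them. In particular, if $\pfl(A\g)=2$, then
$\g$ has the doubly breakable cycle property.
\end{propn}

\begin{proof}
Two adjacent dead vertices would generate a copy of $\Z^2$ in $K$, so the dead
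vertices are independent. Suppose that $v_0,v_1,\dots,v_n$, with $n\ge2$, is a
cycle in which $v_1,\dots,v_n$ are living.

If $v_0$ is dead, apply Lemma~\ref{lem:powers} to $v_1,\dots,v_n$. The elements
$v_0$ and $u_1u_n^{-1}$ of $K$ commute and are linearly independent in the
abelianization of $A\g$. This contradicts Lemma~\ref{lem:indep}.

If $v_0$ is living, apply Lemma~\ref{lem:powers} to $v_0,\dots,v_n$, and put
\[ x_i=u_{i-1}u_i^{-1}=u_i^{-1}u_{i-1}\in K \qquad (1\le i\le n). \]
The $x_i$ are linearly independent in the abelianization of $A\g$, since $v_i$
occurs in $x_i$ and not in $x_1,\dots,x_{i-1}$. But $u_0$ commutes with $u_n$, and
so the two expressions for $x_i$ give
\[ x_1x_2\cdots x_n=u_0u_n^{-1}=u_n^{-1}u_0=x_n\cdots x_2x_1. \]
As $n\ge2$, this again contradicts Lemma~\ref{lem:indep}.

Finally, if $\pfl(A\g)=2$, then $A\g$ maps to a free group with free kernel, and
$\g$ has an edge because $A\g$ is not free.
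\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Length 2 with finitely generated factors}\label{sec:fg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Finite generation of a kernel will be exploited through the following lemma.

\begin{lem}\label{lem:index}
Let $\phi:A\g\to Q$ be a surjection with finitely generated kernel $K$, and let
$v\in V$. If $Q_v=\phi(\langle N_v\rangle)$ has infinite index in $Q$, then
$\sigma_v(K)=0$.
\end{lem}

\begin{proof}
Let $M$ be the free abelian group on the coset space $Q/Q_v$, with $Q$ acting by
left translation, and let $e\in M$ be the coset $Q_v$. The images of the
neighbors of $v$ fix $e$, so
\[ \psi(v)=(e,\phi(v)),\qquad \psi(u)=(0,\phi(u))\quad(u\in V,\ u\ne v) \]
defines a homomorphism $\psi:A\g\to M\rtimes Q$. The subgroup $\psi(K)$ of $M$ is
finitely generated, and it is $Q$-invariant because $K$ is normal and $\phi$ is
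onto. The cosets that occur in its elements therefore form a finite invariant
subset of the infinite transitive $Q$-set $Q/Q_v$. This subset must be empty, so
$\psi(K)=0$. Now $\sigma_v$ is the composite of $\psi$ with the homomorphism
$M\rtimes Q\to\Z$ that adds up the coefficients of the first coordinate.
\end{proof}

\begin{thmC}
The graphs $\g$ for which $A\g$ is poly-fg-free of length 2 are exactly the
finite trees and the finite complete bipartite graphs that have at least one edge.
\end{thmC}

\begin{proof}
A finite complete bipartite graph gives a direct product of two free groups of
finite rank. For a finite tree, we check by induction that the map to $\Z$
sending each vertex to $1$ has a free kernel of rank $|V|-1$ (compare \cite{HM}).
This is clear for one vertex. Otherwise remove a leaf $v$ with neighbor $p$. The
group of the smaller tree is $K'\rtimes\langle p\rangle$, where $K'$ is its
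kernel, and $A\g$ is obtained from it by adjoining a generator $t=vp^{-1}$ that
commutes with $p$. Hence $A\g=(K'*\langle t\rangle)\rtimes\langle p\rangle$, and
the new kernel is $K'*\langle t\rangle$. For both kinds of graph, the presence of
an edge makes the length exactly 2.

Conversely, let $\phi:A\g\to Q$ be a surjection with kernel $K$, where $K$ and
$Q$ are nontrivial free groups of finite rank. Then $\g$ is finite, and it has an
edge because $A\g$ is not free, by (F3). Let $D$ and $L\neq\emptyset$ be the sets
of dead and living vertices. By Proposition~\ref{propn:necessity}, $D$ is
independent and \eqref{eq:forest} holds. Each $d\in D$ lies in $K$ and has
$\sigma_d(d)=1$, so Lemma~\ref{lem:index} gives
\begin{equation}\label{eq:index}
[Q:Q_d]<\infty\qquad\text{for all } d\in D.
\end{equation}

Suppose first that $Q$ has rank at least 2, so that its cyclic subgroups have
infinite index. For $v\in L$, the group $Q_v$ centralizes $\phi(v)\ne1$ and is
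therefore cyclic. By Lemma~\ref{lem:index}, $\sigma_v$ induces a surjection
$\bar\sigma_v:Q\to\Z$. Lemma~\ref{lem:indep}, applied to the map
$(\bar\sigma_v)_{v\in L}:Q\to\Z^L$, shows that the elements $\phi(v)$, $v\in L$,
freely generate a free group. Hence $L$ is independent. If some $d\in D$ were not
adjacent to some $v\in L$, then $\bar\sigma_v$ would vanish on $Q_d$, contrary to
\eqref{eq:index}. So $\g$ is complete bipartite, with parts $D$ and $L$.

Now suppose that $Q\cong\Z$. We claim that $\g_L$ is connected. If not, split $L$
into nonempty sets $L_1$ and $L_2$ with no edge between them. Then $\phi$ factors
through the surjection
\[ A\g\longrightarrow F=\phi(\langle L_1\rangle)*\phi(\langle L_2\rangle) \]
that kills $D$ and sends $v\in L_i$ to $\phi(v)$ in the $i$th factor. The group
$F$ is free of rank 2, and the kernel of $F\to Q$ is the image of $K$. This
kernel is nontrivial, finitely generated and of infinite index, contradicting
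(F3). Thus $\g_L$ is a tree. Each dead vertex has at most one neighbor by
\eqref{eq:forest}, and at least one by \eqref{eq:index}. So $\g$ is obtained from
$\g_L$ by attaching leaves, and is a tree.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite chromatic number implies poly-freeness}\label{sec:pf}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Given a group $G$ and a family of subgroups $(H_t)_{t\in T}$, adjoin to $G$ one
new generator for each $t\in T$ to form
\[ G^*=\langle\, G,\,T \mid th=ht \ \ (t\in T,\ h\in H_t)\,\rangle. \]
Let $\pi:G^*\to G$ be the retraction that kills $T$. The group $G$ acts by left
translation on the disjoint union $X=\bigsqcup_{t\in T}G/H_t$, and hence on
$F(X)$.

\begin{lem}\label{lem:split}
There is an isomorphism $F(X)\rtimes G\to G^*$ that is the identity on $G$ and
sends $gH_t\in X$ to $gtg^{-1}$. In particular, $\ker\pi$ is free.
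\end{lem}

\begin{proof}
The rule $gH_t\mapsto gtg^{-1}$ is well defined because $t$ commutes with $H_t$.
It turns left translation into conjugation, so it defines a homomorphism
$F(X)\rtimes G\to G^*$. In the other direction, the point $x_t=H_t$ of $G/H_t$ is
fixed by $H_t$, so $t\mapsto x_t$ and the identity on $G$ define a homomorphism
$G^*\to F(X)\rtimes G$. The two maps are mutually inverse on the generating sets
$G\cup T$ and $G\cup\{x_t\mid t\in T\}$.
\end{proof}

\begin{thmA}
If $\g$ is a finite or infinite graph with $\chr(\g)<\infty$, then $A\g$ has a
poly-free tower of length $\chr(\g)$, and
\[ \clq(\g)\le\pfl(A\g)\le\chr(\g). \]
\end{thmA}

\begin{proof}
Partition $V$ into independent sets $V_1,\dots,V_m$, where $m=\chr(\g)$, and put
$A_i=\langle V_1\cup\dots\cup V_i\rangle$. The defining presentations show that
$A_i=A_{i-1}^*$, where $T=V_i$ and $H_t$ is generated by the neighbors of $t$ in
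$V_1\cup\dots\cup V_{i-1}$. By Lemma~\ref{lem:split}, each of the retractions
\[ A\g=A_m\to A_{m-1}\to\cdots\to A_0=1 \]
has free kernel. The kernels of the composites $A\g\to A_i$ therefore form a
poly-free tower of length $m$.

A clique with $n$ vertices generates a subgroup $\Z^n$. Intersecting it with any
poly-free tower of length $N$ gives a series for $\Z^n$ whose $N$ factors are
abelian subgroups of free groups, hence cyclic. So $\Z^n$ is generated by $N$
elements, and $n\le N$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The doubly breakable cycle property gives length 2}\label{sec:sufficiency}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep the notation of Lemma~\ref{lem:split}, and view $X$ as a subset of $G^*$.

\begin{lem}\label{lem:freeprod}
Let $\phi:G^*\to Q$ be a homomorphism that kills $T$ and is injective on each
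$H_t$, and let $N=G\cap\ker\phi$. Then $\ker\phi=N*F(Y)$, where $Y$ is any set of
representatives for the $N$-orbits in $X$.
\end{lem}

\begin{proof}
Since $\phi$ kills $T$, Lemma~\ref{lem:split} gives $\ker\phi=F(X)\rtimes N$. The
stabilizer of $gH_t$ in $N$ is $N\cap gH_tg^{-1}=g(N\cap H_t)g^{-1}=1$. So $X$ is
a disjoint union of copies of the $N$-set $N/1$, one for each element of $Y$.
Lemma~\ref{lem:split}, applied to $N$ and a family of trivial subgroups indexed
by $Y$, now says that $F(X)\rtimes N=N*F(Y)$.
\end{proof}

Together with Proposition~\ref{propn:necessity}, the next result proves
Theorem~B.

\begin{propn}\label{propn:sufficiency}
Every graph $\g$ with the doubly breakable cycle property satisfies
$\pfl(A\g)=2$.
\end{propn}

\begin{proof}
Let $D$ be an independent set containing at least two vertices of every cycle,
and let $L=V-D$, so that \eqref{eq:forest} holds. Choose a root in each component
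of the forest $\g_L$, and let $C$ be the set of roots. Each $v\in L-C$ has a
parent $p(v)$, its neighbor on the path in $\g_L$ to the root. Define a
surjection $\phi:A\g\to F(C)$ by killing $D$ and sending each $v\in L$ to its
root. Since $\g$ has an edge, $A\g$ is not free, and it suffices to prove that
$K=\ker\phi$ is free.

Let $B_n$ be generated by the vertices of depth at most $n$ in the rooted forest
$\g_L$, and put $K_n=K\cap B_n$. Then $B_0=F(C)$ and $K_0=1$. The presentation of
$B_n$ is obtained from that of $B_{n-1}$ by adding each vertex $v$ of depth $n$,
with the single relation that $v$ commutes with $p(v)$. Replacing the generator
$v$ by $t_v=vp(v)^{-1}$, we get
\[ B_n=B_{n-1}^*,\qquad H_{t_v}=\langle p(v)\rangle. \]
The map $\phi$ kills $t_v$ and is injective on $\langle p(v)\rangle$, so
Lemma~\ref{lem:freeprod} gives $K_n=K_{n-1}*F(Y_n)$ for some set $Y_n$. Hence
$K\cap A\g_L=\bigcup_nK_n$ is free, with basis $\bigcup_nY_n$.

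As $D$ is independent, we also have
\[ A\g=(A\g_L)^*,\qquad T=D,\qquad H_d=\langle N_d\rangle. \]
By \eqref{eq:forest}, $\phi$ sends the elements of $N_d$ to distinct elements of
the basis $C$, so it is injective on $H_d$. Lemma~\ref{lem:freeprod} gives
$K=(K\cap A\g_L)*F(Y)$, which is free.
\end{proof}

The proof yields a basis of $K$. In each application of
Lemma~\ref{lem:freeprod}, the map $\phi$ retracts $G$ onto $F(C)$, so the
$N$-orbits in $G/H_t$ correspond to the left cosets of $\phi(H_t)$ in $F(C)$.
Thus $K$ is freely generated by the elements
\[ g\,vp(v)^{-1}g^{-1}\quad(v\in L-C)
   \qquad\text{and}\qquad g\,d\,g^{-1}\quad(d\in D), \]
where $g$ runs over the reduced words in $F(C)$ that do not end in
$\phi(v)^{\pm1}$ in the first case, and do not end in a letter of
$\phi(N_d)^{\pm1}$ in the second.

As an example, take the pentagon with consecutive vertices $a,b,c,d,e$, which is
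used in \cite{HS} to show that $\pfl(A\g)$ can be smaller than $\chr(\g)$. Let
$D=\{a,c\}$ and $C=\{b,d\}$, so that $p(e)=d$ and $\phi(N_a)=\phi(N_c)=C$. A
basis of $K$ consists of $a$, $c$ and the elements $y_g=g\,ed^{-1}g^{-1}$, where
$g\in F(b,d)$ is trivial or ends in $b^{\pm1}$. Then $A\g=K\rtimes F(b,d)$, and
the generators $s=b,d$ act by $x\mapsto sxs^{-1}$ as follows.
\[
\begin{array}{c|cccc}
 & a & c & y_1 & y_g\ (g\ne1)\\ \hline
b & a & c & y_b & y_{bg}\\
d & y_1^{-1}ay_1 & c & y_1 & y_{dg}
\end{array}
\]

\begin{thebibliography}{99}

\bibitem{Be} M.~Bestvina, \emph{Non-positively curved aspects of Artin groups of
finite type}, Geom. Topol. \textbf{3} (1999), 269--302.

\bibitem{BB} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness
properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{BMP} R.~Blasco-Garc\'{\i}a, C.~Mart\'{\i}nez-P\'erez and L.~Paris,
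\emph{Poly-freeness of even Artin groups of FC type}, Groups Geom. Dyn.
\textbf{13} (2019), 309--325.

\bibitem{CL} M.~Casals-Ruiz and J.~Lopez de Gamiz Zearra, \emph{On finitely
generated normal subgroups of right-angled Artin groups and graph products of
groups}, arXiv:2206.12182.

\bibitem{DL} W.~Dicks and I.~J.~Leary, \emph{Presentations for subgroups of Artin
groups}, Proc. Amer. Math. Soc. \textbf{127} (1999), 343--348.

\bibitem{DK1} G.~Duchamp and D.~Krob, \emph{The lower central series of the free
partially commutative group}, Semigroup Forum \textbf{45} (1992), 385--394.

\bibitem{DK2} G.~Duchamp and D.~Krob, \emph{Free partially commutative
structures}, J. Algebra \textbf{156} (1993), 318--361.

\bibitem{HM} S.~Hermiller and J.~Meier, \emph{Artin groups, rewriting systems and
three-manifolds}, J. Pure Appl. Algebra \textbf{136} (1999), 141--156.

\bibitem{HS} S.~Hermiller and Z.~\v{S}uni\'c, \emph{Poly-free constructions for
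right-angled Artin groups}, J. Group Theory \textbf{10} (2007), 117--138;
arXiv:math/0505666.

\bibitem{HR} D.~F.~Holt and S.~Rees, \emph{Generalising some results about
right-angled Artin groups to graph products of groups}, J. Algebra \textbf{371}
(2012), 94--104; arXiv:1110.2708.

\bibitem{Ho} J.~Howie, \emph{Bestvina--Brady groups and the plus construction},
Math. Proc. Cambridge Philos. Soc. \textbf{127} (1999), 487--493.

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory},
Springer, 1977.

\bibitem{MV} J.~Meier and L.~VanWyk, \emph{The Bieri--Neumann--Strebel invariants
for graph groups}, Proc. London Math. Soc. (3) \textbf{71} (1995), 263--280.

\bibitem{SDS} H.~Servatius, C.~Droms and B.~Servatius, \emph{Surface subgroups of
graph groups}, Proc. Amer. Math. Soc. \textbf{106} (1989), 573--578.

\bibitem{Wu} X.~Wu, \emph{Poly-freeness of Artin groups and the Farrell--Jones
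Conjecture}, J. Group Theory \textbf{25} (2022), 11--24; arXiv:1912.04350.

\end{thebibliography}

\end{document}
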